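\documentclass[reqno,oneside]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm{(\roman*)}}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\K}{\Bbbk}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathbf X}
\newcommand{\tX}{\widetilde{\mathbf X}}
\newcommand{\E}{\mathbf E}
\DeclareMathOperator{\Tame}{Tame}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Diff}{Diff}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

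\title[Curvature of the valuation space of the tame group]{The valuation space of the tame group is non-positively curved only up to dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lamy and Przytycki attached to the tame automorphism group $\Tame(\K^n)$ a space $\X_n$ of monomial valuations. They showed that $\X_3$ is $\CAT(0)$ in characteristic zero, and asked whether non-positive curvature survives in higher dimension. We prove, over every field, that $\X_n$ carries a complete invariant metric of non-positive curvature if and only if $n\le 3$. For $n\ge4$ their metric has no upper curvature bound at all. For $n\ge 5$ the obstruction is homotopical: the universal cover of $\X_n$ is not contractible.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\K$ and an integer $n\ge 2$. We write a polynomial automorphism of affine $n$-space as a tuple $f=(f_1,\dots,f_n)$ of polynomials in $x_1,\dots,x_n$. It is \emph{elementary} if it adds to one variable a polynomial in the others, and leaves the others unchanged. Linear and elementary automorphisms generate the \emph{tame group} $\Tame(\K^n)$.

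In \cite{LP}, Lamy and Przytycki let this group act by isometries on a complete length space $(\X_n,d_\X)$ of dimension $n-1$. This space is a union of Euclidean apartments, one for each tame coordinate system. The space $\X_2$ is a tree, and the main theorem of \cite{LP} says that $\X_3$ is $\CAT(0)$ when $\K$ has characteristic zero. It has led to the linearization of the finite subgroups of $\Tame(\K^3)$, and to the Tits alternative for this group \cite{LPTits}. Its proof has two independent halves. One is simple connectivity, which rests on the work of Shestakov and Umirbaev \cite{SU} and of Kuroda. The other is non-positive curvature, which holds over any field.

For $n\ge5$, a non-linearizable action of $S_3$ found by Freudenburg and Moser-Jauslin \cite{FMJ} shows that the theorem cannot extend as it stands \cite[\S1]{LP}. That argument does not tell which half fails, and says nothing about $n=4$. Both questions are raised in \cite[\S1]{LP}. Here we settle the curvature half. A positive answer would have given a $\CAT(0)$ universal cover in every dimension, and for that purpose any invariant metric would have served as well as $d_\X$. We therefore call a metric on $\X_n$ \emph{compatible} if it is a complete length metric that defines the same topology as $d_\X$. No smoothness or polyhedral structure is required. \emph{Non-positive curvature} means that every point is the centre of a $\CAT(0)$ ball.

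All our obstructions come from the quadratic form $\Delta=x_2x_4-x_3^2$. It is preserved by triangular automorphisms of $(x_2,x_3,x_4)$ of arbitrarily high degree, and these commute with $x_1\mapsto x_1+\Delta^r$. A single such pair shows that, for $n\ge4$, the metric $d_\X$ is not locally $\CAT(\kappa)$ for any $\kappa\in\R$ (Proposition~\ref{pro:local}). One could hope to repair this by changing the shape of the chambers. For $n=4$ we show that non-positive curvature forces the apartments of the universal cover to be flat (Lemma~\ref{lem:flat}), and that the commuting pairs then give contradictory estimates at large scale. This leads to the following result (see Section~\ref{sec:main}).

\begin{maintheorem}\label{thm:main}
Over any field $\K$, the space $\X_n$ carries a $\Tame(\K^n)$-invariant compatible metric of non-positive curvature if and only if $n\le3$.
\end{maintheorem}

The existence for $n\le 3$ is due to Lamy and Przytycki; our contribution is the converse. In particular, the range of dimensions in their theorem is now known, whatever metric one chooses.

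\begin{maincorollary}\label{cor:main}
In characteristic zero, $\X_n$ carries an invariant compatible $\CAT(0)$ metric if and only if $n\le 3$.
\end{maincorollary}

For $n\ge5$ we obtain Theorem~\ref{thm:main} from a stronger statement, in which neither the group nor a metric appears.

\begin{maintheorem}\label{thm:asph}
Let $n\ge5$. Let $\ell$ be the characteristic of $\K$ if it is positive, and let $\ell=2$ otherwise. Then the universal cover of $\X_n$ satisfies $H_i(\tX_n;\F_\ell)\ne0$ for some $i\ge2$. Hence $\X_n$ is not aspherical, and is not homotopy equivalent to any complete length space of non-positive curvature.
\end{maintheorem}

The proof starts from M.~K.~Smith's observation \cite{Smith} that Nagata's automorphism becomes a commutator of tame automorphisms when one variable is added. With two added variables there are two such expressions, and we show that they define the same transformation of $\tX_n$. This independence of an auxiliary index is modelled on a familiar computation in Steinberg groups; compare \cite{vdK}. We then apply P.~A.~Smith's fixed point theorem, which has also been used to disprove asphericity in another setting \cite{CHQY}. In characteristic zero we need the wildness of Nagata's automorphism \cite{SU}. Kuroda has recently extended this to characteristic at least $7$ \cite{Kuroda}, but in positive characteristic an elementary variant of Bass's non-triangularizability result \cite{Bass} is enough for us. In dimension $4$, the general plan of producing flats and then comparing lengths in them is in the spirit of Gersten \cite{Gersten}.

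We do not know whether $\X_4$ is aspherical, or whether invariance can be dropped from Theorem~\ref{thm:main} when $n=4$. On the other hand, the curvature bound $0$ cannot be replaced by a positive one (see the appendix).

\section{Valuation space}

\subsection{Apartments}

We write $G=\Tame(\K^n)$ and $\X=\X_n$. For a weight $\alpha\in\R_{>0}^n$, let $\deg_\alpha$ be the degree for which $x_i$ has weight $\alpha_i$. We denote by $[\alpha]$ the class of the valuation $-\deg_\alpha$ up to positive scaling. These classes form the \emph{standard apartment} $\E$, which we view as an open simplex. The inequalities $\alpha_1\ge\dots\ge\alpha_n$ define the \emph{standard chamber} $\E^+$, and we put $o=[1,\dots,1]$.

The group $G$ acts on valuations by $(f\nu)(P)=\nu(P\circ f)$, and $\X=G\E$. The translates of $\E^+$ are the \emph{chambers}. We write $G_\nu$ for the stabilizer of $\nu\in\X$. For $f\in G$, we let $\Fix(f)$ be its fixed set in $\X$, and put
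\[
F(f)=\Fix(f)\cap\E .
\]
An inequality $\alpha_i\ge\sum_{j\ne i}m_j\alpha_j$, with integers $m_j\ge0$ not all zero, defines an \emph{admissible half-space} of $\E$. Its boundary is an \emph{admissible hyperplane}. If $f(0)=0$, then $\Diff(f)$ denotes the linear part of $f$.

The next statement gathers the general properties of $\X$ that we need. They hold for all $n$ and $\K$. The numbers refer to the arXiv version of \cite{LP}.

\begin{proposition}[Lamy--Przytycki]\label{pro:LP}~
\begin{enumerate}
\item\label{LP:dom} Every $G$-orbit meets $\E^+$ exactly once, and $S_n$ acts on $\E$ by permuting weights. Translations and diagonal matrices fix $\E$ pointwise, and upper triangular matrices fix $\E^+$ pointwise \textup{[2.1, 2.4, 3.3]}.
\item\label{LP:stab} For $\nu=[\alpha]\in\E$ we have $G_\nu=M_\nu\rtimes L_\nu$. Here $L_\nu$ is the group of block diagonal matrices, with one block for each value taken by the $\alpha_i$. The group $M_\nu$ consists of the maps $(x_1+P_1,\dots,x_n+P_n)$ such that $\deg_\alpha P_i\le\alpha_i$ and $P_i$ involves only variables of weight less than $\alpha_i$ \textup{[3.2]}.
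\item\label{LP:fix} An element $f\in G$ fixes $[\alpha]$ if and only if $\deg_\alpha f_i\le\alpha_i$ for all $i$. Thus $F(f)$ is empty or a finite intersection of admissible half-spaces. The family of admissible hyperplanes is locally finite \textup{[4.2, 4.5]}.
\item\label{LP:dist} The space $\X$ is connected, and $d_\X$ is a complete invariant length metric. The coordinates $\beta_i=\log\alpha_i$ identify $\E$ isometrically with the Euclidean quotient $\R^n/\R(1,\dots,1)$. Every small enough ball centred at a point $\nu$ is the union of the balls of the same radius in the chambers containing $\nu$ \textup{[4.6, 5.4--5.8]}.
\item\label{LP:rho} There is a continuous retraction $\rho\colon\X\to\E$ such that $\rho(f\nu)=\nu$ whenever $\nu\in\E$, $f(0)=0$ and $\Diff(f)$ is upper triangular \textup{[3.5, 5.6]}.
\end{enumerate}
\end{proposition}

It follows from \ref{LP:fix} that each $\nu\in\E$ has a neighbourhood $U$ in $\E$ such that $G_\mu\subset G_\nu$ for all $\mu\in U$. It also follows that finitely many automorphisms which are triangular for one ordering of the variables have a common fixed point in $\E$: take weights that decrease fast enough along that ordering.

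\subsection{Universal cover}\label{sec:cover}

The admissible hyperplanes, which include $\alpha_1=m\alpha_n$ for all $m\ge1$, cut $\E^+$ into a locally finite complex of compact convex polytopes. The stabilizer is constant on each open cell. Take the barycentric subdivision. An element of $G$ that fixes the vertices of a simplex fixes the whole simplex, by Proposition~\ref{pro:LP}\ref{LP:fix}. So the translates of these simplices make $\X$ a simplicial complex of dimension $n-1$.

By Proposition~\ref{pro:LP}\ref{LP:dom} and \ref{LP:dist}, a point $\nu\in\E^+$ has a basis of neighbourhoods of the form $G_\nu U$, where $U$ runs over its neighbourhoods in $\E^+$. The same is true for the $\ell^1$ distance between barycentric coordinates. Thus the topology of $\X$ is the metric topology of this complex. In particular $\X$ has a universal cover $\tX$, which is again a simplicial complex with its metric topology. By Dowker's theorem \cite{Dowker}, such a complex is homotopy equivalent to the same complex with the weak topology, so its singular and simplicial homology agree.

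We choose once and for all a lift of the contractible set $\E$, and use it to regard $\E$ as a subset of $\tX$ as well. If $F(f)$ is non-empty, then it is connected. Hence $f$ has a unique lift $\tilde f\colon\tX\to\tX$ fixing a point of $\E$, and the set of points of $\E$ fixed by $\tilde f$ is exactly $F(f)$. Uniqueness gives at once:

\begin{lemma}\label{lem:lift}
For each $\nu\in\E$, the map $f\mapsto\tilde f$ is a homomorphism on $G_\nu$.
\end{lemma}

For $\sigma\in S_n$, the lift $\tilde\sigma$ fixes $o$, so it preserves $\E$ and acts there as $\sigma$. Any lift of an element of $G$ is simplicial. It fixes pointwise each simplex that it preserves, since the invariant map $\tX\to\X\to\E^+$ is injective on simplices.

\subsection{Retraction}

Call $f\in G$ \emph{normalized} if $f(0)=0$ and $\Diff(f)$ is upper unitriangular.

\begin{lemma}\label{lem:rho}~
\begin{enumerate}
\item\label{rho:1} Every chamber is contained in $f\E$ for some normalized $f$.
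\item\label{rho:2} For every invariant compatible metric $d$, the map $\rho$ preserves the length of paths. In particular it is $1$-Lipschitz.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write the chamber as $f_0\E^+$, where we may assume $f_0(0)=0$. By the Bruhat decomposition, $\Diff(f_0)=b\sigma b'$ with $b$ upper unitriangular, $\sigma\in S_n$ and $b'$ upper triangular. Then $f=f_0(\sigma b')^{-1}$ is normalized, and $f_0\E^+=f\sigma\E^+\subset f\E$.

(ii) By (i), $\rho$ agrees on each chamber with an element of $G$. Every point $\mu$ close enough to a given point $\nu$ lies in a chamber containing $\nu$, and then $d(\rho\mu,\rho\nu)=d(\mu,\nu)$. Given a path $c$, call an interval $[t,t']$ good if $\rho$ preserves the distance between $c(t)$ and $c(t')$. For each $t$, all short enough intervals with an endpoint at $t$ are good. So any interval $[t_0,t_1]$ can be cut into finitely many good ones, as one sees by considering the supremum of the $t\le t_1$ for which $[t_0,t]$ can. Every subdivision thus has a refinement into good intervals, and $c$ and $\rho\circ c$ have equal length.
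\end{proof}

\section{Fixed points}

\subsection{Bihomogeneous automorphisms}

An elementary automorphism $x_i\mapsto x_i+P$ is \emph{bihomogeneous} if $P$ is homogeneous of degree at least $2$, and is also homogeneous for the weight $\omega=(n,n-1,\dots,1)$.

\begin{lemma}\label{lem:bihom}
If $g$ is bihomogeneous, then $\rho(\Fix(g))=F(g)$.
\end{lemma}

\begin{proof}
Let $g$ be $x_i\mapsto x_i+P$, with $P$ of degree $m\ge2$. Write a point of $\Fix(g)$ as $f[\alpha]$ with $f$ normalized, so that its image under $\rho$ is $[\alpha]$. Put $b=\Diff(f)$, and let $e_i$ be the $i$th basis vector. Expanding at the origin gives
\[
f^{-1}gf(x)=x+P(bx)\,b^{-1}e_i+(\text{terms of degree}>m).
\]
Since $b$ is unitriangular, the part of degree $m$ of the $i$th component is $P(bx)$, and this equals $P$ plus terms of smaller $\omega$-degree. So every monomial of $P$ occurs in that component. As $f^{-1}gf$ fixes $[\alpha]$, we get $\deg_\alpha P\le\alpha_i$, that is, $[\alpha]\in F(g)$. The other inclusion is clear.
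\end{proof}

From now on $n\ge4$. We write
\[
(u,x,y,z)=(x_1,x_2,x_3,x_4),\qquad \Delta=xz-y^2,
\]
and we describe an automorphism by listing only the variables that it changes. If $a$ is a polynomial in $\Delta$ and in the variables other than $x,y$, put
\[
h_a\colon\quad x\mapsto x+2ay+a^2z,\qquad y\mapsto y+az .
\]
Then $\Delta\circ h_a=\Delta$ and $h_ah_{a'}=h_{a+a'}$. For $r\ge1$, let
\[
g_r\colon\quad u\mapsto u+\Delta^r .
\]
This automorphism is bihomogeneous, and it commutes with $h_a$ whenever $a$ does not involve $u$.

For $m\ge2$ and $i\neq j$, we shall use the following subsets of $\E$:
\begin{align*}
H_{ij}^m&=F(x_i\mapsto x_i+x_j^m)=\{\alpha_i\ge m\alpha_j\},\\
K_r&=F(g_r)=\{\alpha_1\ge r(\alpha_2+\alpha_4),\ \alpha_1\ge2r\alpha_3\},\\
Q_m&=F(h_{z^{m-1}}).
\end{align*}
The set $Q_m$ is defined by
\begin{equation}\label{eq:Qdef}
\alpha_3\ge m\alpha_4,\qquad \alpha_2\ge(2m-1)\alpha_4,\qquad \alpha_2\ge\alpha_3+(m-1)\alpha_4,
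\end{equation}
the last inequality being omitted in characteristic $2$. In all cases
\begin{equation}\label{eq:Q}
H_{23}^2\cap H_{34}^m\ \subset\ Q_m\ \subset\ H_{24}^m\cap H_{34}^m .
\end{equation}

\subsection{Near the weight $[4,3,2,1]$}

We first treat the original metric.

\begin{proposition}\label{pro:local}
Let $n\ge4$ and $\nu=[4,3,2,1,\alpha_5,\dots,\alpha_n]$. No ball of $(\X,d_\X)$ centred at $\nu$ is $\CAT(\kappa)$, for any $\kappa\in\R$.
\end{proposition}

\begin{proof}
The commuting automorphisms $g=g_1$ and $h=h_z$ both fix $\nu$. We work in the Euclidean coordinates $\beta_i$, and omit those of index greater than $4$, which stay constant. The set $K_1=F(g)$ is defined by $\varphi_1\ge0$ and $\varphi_2\ge0$, where
\[
\varphi_1=\beta_1-\log(e^{\beta_2}+e^{\beta_4}),\qquad \varphi_2=\beta_1-\beta_3-\log2
\]
are concave functions. For small $t\ge0$, put
\[
b_t=\log(4,\,3-3t,\,2,\,1+3t),\qquad a_t=b_t-t\bigl(12\nabla\varphi_1(b_t)+8\nabla\varphi_2(b_t)\bigr).
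\]
Both $\varphi_i$ vanish at $b_t$. By concavity, $\langle a_t-b_t,\,c-b_t\rangle\le0$ for every $c\in K_1$. So $b_t$ is the point of $K_1$ closest to $a_t$. By Lemmas~\ref{lem:rho}\ref{rho:2} and~\ref{lem:bihom}, no point of $\Fix(g)$ is closer to $a_t$.

The derivative of $a_t$ at $t=0$ is
\[
(0,-1,0,3)-12\,(1,-\tfrac34,0,-\tfrac14)-8\,(1,0,-1,0)=(-20,8,8,6).
\]
Along this curve the weights $(\alpha_2,\alpha_3,\alpha_4)$ start at $(3,2,1)$ with derivative $(24,16,6)$. So the inequalities \eqref{eq:Qdef} with $m=2$ hold at $a_t$ for small $t>0$, and $h$ fixes $a_t$. The first of these inequalities fails at $b_t$, so $hb_t\ne b_t$. Since $h$ preserves $\Fix(g)$, the points $b_t$ and $hb_t$ are two distinct points of $\Fix(g)$ at minimal distance from $a_t$.

Suppose that a ball centred at $\nu$ is $\CAT(\kappa)$. This ball is $g$-invariant, and the three points tend to $\nu$ as $t\to0$. For small $t$, the points $b_t$ and $hb_t$ have a unique midpoint in the ball, which must be fixed by $g$. By comparison with a small isosceles triangle in the model plane, this midpoint is strictly closer to $a_t$ than $b_t$ is. This is a contradiction.
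\end{proof}

\section{Invariant metrics in dimension four}

In this section $n=4$ and the field is arbitrary. We prove:

\begin{proposition}\label{pro:four}
No invariant compatible metric on $\X_4$ has non-positive curvature.
\end{proposition}

\subsection{Two lemmas on $\CAT(0)$ spaces}

Let $Y$ be a complete $\CAT(0)$ space. If $q$ is the midpoint of $[a,b]$, then for all $c\in Y$
\begin{equation}\label{eq:CN}
d(c,q)^2\le\tfrac12d(c,a)^2+\tfrac12d(c,b)^2-\tfrac14d(a,b)^2 .
\end{equation}
The closest point projection $\pi_A$ onto a non-empty closed convex set $A$ is well defined and $1$-Lipschitz. For $a\in A$ and $b\in Y$ it satisfies $d(a,b)^2\ge d(a,\pi_Ab)^2+d(\pi_Ab,b)^2$. See \cite[II.1.9, II.2.4]{BH}. An isometry that fixes $b$ and preserves $A$ also fixes $\pi_Ab$. The next two facts are standard consequences, which we prove for completeness.

\begin{lemma}\label{lem:pyth}
Let $A,B\subset Y$ be non-empty closed convex sets with $\pi_A(B)\subset B$. Then for all $o\in Y$ we have $d(o,A\cap B)^2\le d(o,A)^2+d(o,B)^2$.
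\end{lemma}

\begin{proof}
Put $a=\pi_Ao$, $b=\pi_Bo$ and $c=\pi_Ab\in A\cap B$. Let $q$ be the midpoint of $[a,b]$. By \eqref{eq:CN},
\[
d(o,c)^2\le2d(o,q)^2+2d(c,q)^2\le d(o,a)^2+d(o,b)^2+\bigl(d(c,a)^2+d(c,b)^2-d(a,b)^2\bigr),
\]
and the term in brackets is at most $0$.
\end{proof}

\begin{lemma}\label{lem:line}
Let $\Lambda\subset Y$ be a geodesic line through a point $o$, and put
\[
\Lambda^\perp=\{b\in Y;\ d(a,b)^2=d(a,o)^2+d(o,b)^2\text{ for all }a\in\Lambda\}.
\]
Then $\Lambda^\perp$ is closed and convex, and the inclusions of $\Lambda$ and $\Lambda^\perp$ extend to an isometric embedding $\Lambda\times\Lambda^\perp\to Y$.
\end{lemma}

\begin{proof}
Let $\psi_\pm$ be the Busemann functions of the two rays of $\Lambda$ issuing from $o$. They are $1$-Lipschitz, satisfy $\psi_++\psi_-\ge0$, and vanish on $\Lambda^\perp$. For $b\in\Lambda^\perp$, let $c_\pm$ be the rays from $b$ asymptotic to these two rays. Then $\psi_+(c_+(t))=-t$ and $\psi_+(c_-(t'))\ge-\psi_-(c_-(t'))=t'$. So $c_+$ and $c_-$ form a geodesic line, which is parallel to $\Lambda$.

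By \cite[II.2.14]{BH}, the union of the lines parallel to $\Lambda$ is convex, and is isometric to the product of $\Lambda$ with the convex set of its points that project to $o$. We have just shown that this last set contains $\Lambda^\perp$. The product structure gives the reverse inclusion. Finally $\Lambda^\perp$ is closed by its definition.
\end{proof}

\subsection{Projections}

For the rest of the section, suppose that $\X$ has an invariant compatible metric of non-positive curvature. Let $d$ be the induced length metric on $\tX$. By the Cartan--Hadamard theorem \cite[II.4.1]{BH}, $(\tX,d)$ is a complete $\CAT(0)$ space, and lifts of elements of $G$ are isometries. We give $\E\subset\tX$ the restriction of $d$. This is an $S_4$-invariant metric defining the usual topology of $\E$.

\begin{lemma}\label{lem:proj}~
\begin{enumerate}
\item The space $\E$ is complete and $\CAT(0)$, and every set $F(f)$ is closed and convex.
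\item\label{proj:2} Let $g$ be bihomogeneous, and let $h\in G$ commute with $g$. If $F(g)$ meets $F(h)$, then $\pi_{F(g)}$ maps $F(h)$ into itself.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Composing the covering map with $\rho$ gives a retraction $\tilde\rho\colon\tX\to\E$, which is $1$-Lipschitz by Lemma~\ref{lem:rho}\ref{rho:2}. So $\E$ is closed, and it is convex because geodesics are unique. A non-empty set $F(f)$ is the intersection of $\E$ with the fixed set of the isometry $\tilde f$.

(ii) Let $C\subset\tX$ be the fixed set of $\tilde g$. By Lemma~\ref{lem:lift}, $\tilde h$ commutes with $\tilde g$, so it preserves $C$. For $a\in F(h)$, the point $b=\pi_Ca$ is therefore fixed by $\tilde h$. By Lemma~\ref{lem:bihom} we have $\tilde\rho(b)\in F(g)\subset C$. Moreover $d(a,\tilde\rho(b))\le d(a,b)$, so $b=\tilde\rho(b)$. Hence $b=\pi_{F(g)}a$, and $b\in F(h)$.
\end{proof}

We apply \ref{proj:2} in two situations. For $\{i,j,k,l\}=\{1,2,3,4\}$, $m,m'\ge2$ and $r\ge1$, it gives
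\begin{equation}\label{eq:proj}
\pi_{H_{kl}^{m'}}(H_{ij}^m)\subset H_{ij}^m,\qquad \pi_{K_r}(Q_m)\subset Q_m .
\end{equation}
All further arguments of this section take place in $\E$.

\subsection{Flatness of the apartment}

Let $\mu_{ij}^m\in\E$ be the point whose weights of index $i$ and $j$ are $m$, and whose other two weights are $1$. For fixed $m$, the group $S_4$ permutes these six points transitively. Let $s_m$ be their common distance to $o$.

Let $V=\R^4/\R(1,1,1,1)$ with the quotient Euclidean norm, and let $e_1,\dots,e_4\in V$ be the images of the basis vectors. For $b=(b_1,\dots,b_4)\in V$, the differences $b_i-b_j$ are well defined.

\begin{lemma}\label{lem:flat}
We have $s_m\to\infty$. There is an $S_4$-equivariant isometry from $\E$ onto $V$ under which, for all $m\ge2$,
\[
o=0,\qquad \mu_{ij}^m=s_m(e_i+e_j),\qquad \pi_{H_{ij}^m}(o)=\tfrac12s_m(e_i-e_j).
\]
\end{lemma}

\begin{proof}
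For $j=2,3,4$, let $\Lambda_j=\{\alpha_1=\alpha_j,\ \alpha_k=\alpha_l\}$ be the fixed set in $\E$ of the double transposition $(1j)(kl)$. It is complete, convex and homeomorphic to $\R$, so it is a geodesic line. It follows that $s_m\to\infty$, and that $o$ is the midpoint of $[\mu_{1j}^m,\mu_{kl}^m]$.

Fix $m$ and drop it from the notation. The set $H_{12}\cap H_{34}$ is invariant under $(13)(24)$, so the projection of $o$ onto it lies on $\Lambda_3$. This projection is therefore $\mu_{13}$. By \eqref{eq:proj}, Lemma~\ref{lem:pyth} and symmetry,
\[
s^2\le2\,d(o,H_{12})^2 .
\]
Put $\delta=d(\mu_{14},\mu_{13})$, which by symmetry equals $d(\mu_{14},\mu_{24})$. Inequality \eqref{eq:CN}, for the segment $[\mu_{13},\mu_{24}]$ and the point $\mu_{14}$, gives $\delta^2\ge2s^2$. The midpoint $q$ of $[\mu_{13},\mu_{14}]$ lies in the convex set $H_{12}$. Using \eqref{eq:CN} again, we find
\[
\tfrac12s^2\le d(o,H_{12})^2\le d(o,q)^2\le s^2-\tfrac14\delta^2\le\tfrac12s^2 .
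\]
So equality holds throughout. In particular $\delta^2=2s^2$ and $q=\pi_{H_{12}}(o)$.

The comparison angles at $o$ of the triangles $o\mu_{13}\mu_{14}$ and $o\mu_{14}\mu_{24}$ are thus $\pi/2$. The two Alexandrov angles add up to at least $\pi$, so they are $\pi/2$ as well. By the flat triangle lemma \cite[II.2.9]{BH}, both triangles are flat. Letting $m\to\infty$ and using the symmetries, we obtain $\Lambda_k\subset\Lambda_j^\perp$ whenever $j\ne k$.

Apply Lemma~\ref{lem:line} to $\Lambda_2\subset\E$, and then to $\Lambda_3\subset\Lambda_2^\perp$. This gives an isometric embedding $\Lambda_2\times\Lambda_3\times\Lambda_4\to\E$. Its image is complete, hence closed. Since $\E$ is homeomorphic to $\R^3$, the image is also open, by invariance of domain. So the embedding is onto.

The vectors $e_1+e_j$, for $j=2,3,4$, form an orthonormal basis of $V$, and $e_k+e_l=-(e_1+e_j)$. We can therefore identify $\E$ with $V$ so that $o=0$ and $\mu_{ij}^m=s_m(e_i+e_j)$ for all $i,j,m$. An element of $S_4$ then acts by a linear isometry, which agrees with the permutation of coordinates on these spanning vectors. Finally $q=\frac12s(2e_1+e_3+e_4)=\frac12s(e_1-e_2)$.
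\end{proof}

We use this identification from now on. We do not claim that the coordinates $b_i$ are proportional to the logarithms of the weights, nor that the convex sets $H_{ij}^m$ are half-spaces of $V$. The last formula of Lemma~\ref{lem:flat} does give
\begin{equation}\label{eq:half}
H_{ij}^m\subset\{b\in V;\ b_i-b_j\ge s_m\}.
\end{equation}

\begin{lemma}\label{lem:eta}
The point $\eta_r=\pi_{K_r}(o)$ has weight $[2r,1,1,1]$. In $V$ we have $\eta_r=t_re_1$, where $t_r\to+\infty$.
\end{lemma}

\begin{proof}
The set $K_r$ is invariant under $(24)$, so $\eta_r$ satisfies $\alpha_2=\alpha_4$. The convex set $J=H_{12}^{2r}\cap H_{13}^{2r}\cap H_{14}^{2r}$ is contained in $K_r$, and the two sets have the same intersection with $\{\alpha_2=\alpha_4\}$. Hence $\eta_r=\pi_J(o)$. This point is fixed by all permutations of $\{2,3,4\}$, so it lies on the line $\{[t,1,1,1];\ t>0\}=\R e_1$. The point of $J$ on this line closest to $o$ is $[2r,1,1,1]$. By \eqref{eq:half}, $t_r\ge s_{2r}$.
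\end{proof}

Recall that $w\in V$ is a \emph{recession direction} of a closed convex set $C$ if $C+\R_{\ge0}w\subset C$. For this it suffices that $C$ contain points at bounded distance from arbitrarily large positive multiples of $w$.

\begin{lemma}\label{lem:rec}
Let $\{i,j,k,l\}=\{1,2,3,4\}$ and $m\ge2$. Then $e_i$, $e_k$, $e_l$ and $\pm(e_k-e_l)$ are recession directions of $H_{ij}^m$.
\end{lemma}

\begin{proof}
Fix $a\in H_{ij}^m$. By \eqref{eq:proj}, its projection onto $H_{kl}^{m'}$ stays in $H_{ij}^m$. This projection is within $|a|$ of the projection of $o$, which is $\frac12s_{m'}(e_k-e_l)$. Letting $m'\to\infty$ settles the case of $e_k-e_l$, and $k,l$ can be exchanged.

In the same way, for $a\in Q_m$ the points $\pi_{K_r}(a)$ lie in $Q_m\subset H_{34}^m$ and are within $|a|$ of $t_re_1$. So $e_1$ is a recession direction of $H_{34}^m$. It is also one of $H_{12}^m$, since $\eta_r\in H_{12}^m$ for large $r$. The other cases follow by symmetry.
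\end{proof}

\subsection{Proof of the proposition}

\begin{proof}[Proof of Proposition~\ref{pro:four}]
Fix $m\ge2$, and choose $r$ with $t_r\ge2s_m+s_2$. We estimate the distance from $\eta_r$ to $K_r\cap Q_m$ in two ways.

For the upper bound, put $T=t_r+\frac13(2s_m+s_2)$ and $a=(T,\,s_m+s_2,\,s_m,\,0)\in V$. Then
\begin{align*}
a&=\mu_{13}^m+(T-s_m)e_1+(s_m+s_2)e_2\\
&=\mu_{12}^2+s_m(e_1-e_4)+(T-2s_m-s_2)e_1 .
\end{align*}
By Lemma~\ref{lem:rec}, the first line shows that $a\in H_{34}^m$, and the second that $a\in H_{23}^2$. So $a\in Q_m$ by \eqref{eq:Q}. By \eqref{eq:proj}, the point $b=\pi_{K_r}(a)$ lies in $K_r\cap Q_m$. Put $w=b-\eta_r$. As $\pi_{K_r}$ is $1$-Lipschitz and fixes $\eta_r$, we get
\begin{equation}\label{eq:upper}
|w|^2\le|a-\eta_r|^2=\tfrac23\,(s_m^2+s_ms_2+s_2^2).
\end{equation}

For the lower bound, \eqref{eq:Q} and \eqref{eq:half} give
\[
w_2-w_4\ge s_m,\qquad w_3-w_4\ge s_m .
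\]
By Lemma~\ref{lem:eta}, $\eta_r$ lies on the boundary of the convex set $H_{13}^{2r}$, which contains $K_r$. So there is a non-zero linear form $\lambda$ on $V$ whose minimum on $H_{13}^{2r}$ is attained at $\eta_r$. By Lemma~\ref{lem:rec}, $\lambda(e_1)\ge0$ and $\lambda(e_2)=\lambda(e_4)\ge0$. Since $\sum_i\lambda(e_i)=0$, these numbers are not all zero, and
\[
0\le\lambda(w)=\lambda(e_1)(w_1-w_3)+\lambda(e_2)(w_2+w_4-2w_3).
\]
Hence $w_1\ge w_3$ or $w_2+w_4\ge2w_3$. In the first case $w_1+w_2+w_3-3w_4\ge3s_m$, and the Cauchy--Schwarz inequality gives $|w|^2\ge\frac9{12}s_m^2$. In the second case $w_2-w_4\ge2(w_3-w_4)\ge2s_m$, and $|w|^2\ge2s_m^2$. In both cases, \eqref{eq:upper} yields
\[
\tfrac34\,s_m^2\le\tfrac23\,(s_m^2+s_ms_2+s_2^2).
\]
This is false for large $m$, since $s_m\to\infty$.
\end{proof}

\section{Failure of asphericity}

In this section $n\ge5$, and we write $v=x_5$.

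\subsection{A lift of Nagata's automorphism}

On the variables $x,y,z$, the map $h_\Delta$ is the inverse of Nagata's automorphism, up to changing the sign of $x$. It belongs to $G$, by M.~K.~Smith's formula $h_\Delta=g_1^{-1}h_ug_1h_u^{-1}$. Let $\tau$ be the diagonal matrix that fixes $x,y,z$ and multiplies every other variable by $-1$.

\begin{proposition}\label{pro:N}
The automorphism $h_\Delta$ has a lift $N\colon\tX\to\tX$ that commutes with $\tilde\tau$, and that satisfies $N^p=1$ if $\K$ has characteristic $p>0$.
\end{proposition}

\begin{proof}
Put $g=g_1$, and consider also
\[
g'\colon v\mapsto v+\Delta,\qquad e\colon v\mapsto v+u .
\]
In each row of the following table, the automorphisms involved are triangular for the given ordering, so they have a common fixed point in $\E$.
\[
\begin{array}{l|l}
\text{ordering}&\text{relations}\\\hline
x,y,z,v,u&h_uh_v=h_vh_u,\qquad e^{-1}h_ve=h_uh_v\\
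v,u,x,y,z&e^{-1}ge=gg'^{-1}\\
u,x,y,z,v&gh_v=h_vg\\
v,x,y,z,u&g'h_u=h_ug'
\end{array}
\]
By Lemma~\ref{lem:lift}, the same relations hold between the lifts
\[
A=\tilde h_u,\qquad B=\tilde h_v,\qquad C=\tilde g,\qquad C'=\tilde g',\qquad\tilde e .
\]
Conjugating $CB=BC$ by $\tilde e$, we see that $CC'^{-1}$ commutes with $AB$. So we can define
\[
Z=C^{-1}(AB)C=C'^{-1}(AB)C' .
\]
The first expression shows that $Z$ commutes with $B$, and the second that it commutes with $A$. Put $N=ZA^{-1}B^{-1}$. Then
\begin{equation}\label{eq:N}
N=C^{-1}ACA^{-1}=C'^{-1}BC'B^{-1},
\end{equation}
so $N$ is a lift of $h_\Delta$.

In characteristic $p$, Lemma~\ref{lem:lift} gives $A^p=B^p=1$. Then $Z^p=1$, as $Z$ is conjugate to $AB$. Since $A,B,Z$ commute, $N^p=1$.

Finally write $\tau=\tau_1\tau_2$, where $\tau_1$ changes the sign of $u$ only. The diagonal matrices $\tau_1,\tau_2$ fix all of $\E$. So by Lemma~\ref{lem:lift}, $\tilde\tau_1$ commutes with $B$ and $C'$, while $\tilde\tau_2$ commutes with $A$ and $C$. By \eqref{eq:N} both commute with $N$, and hence so does $\tilde\tau=\tilde\tau_1\tilde\tau_2$.
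\end{proof}

\subsection{Positive characteristic}

\begin{lemma}\label{lem:charp}
If $\K$ has characteristic $p>0$, then $h_\Delta$ fixes no point of $\X$.
\end{lemma}

\begin{proof}
Otherwise $h=h_\Delta$ is conjugate to an element of $M_\nu\rtimes L_\nu$, for some $\nu\in\E^+$. As $h^p=1$, the image of this element in $L_\nu$ is unipotent, hence conjugate in $L_\nu$ to an upper unitriangular matrix. So there is a coordinate system $\xi_1,\dots,\xi_n$ with
\[
\xi_i\circ h=\xi_i+P_i(\xi_{i+1},\dots,\xi_n).
\]
After subtracting constants, we may assume that each $\xi_i$ vanishes at the origin. Let $\lambda_i$ be its linear part. Let $j$ be the largest index with $P_j\ne0$.

Put $D=2y\,\partial_x+z\,\partial_y$. Every polynomial $\xi$ satisfies
\[
\xi\circ h-\xi\equiv\Delta\cdot D\xi\pmod{\Delta^2}.
\]
Taking $\xi=\xi_j$, we see that $\Delta$ divides a non-zero polynomial in $\xi_{j+1},\dots,\xi_n$. Hence $\Delta=R(\xi_{j+1},\dots,\xi_n)$ for some polynomial $R$. The forms $\lambda_i$ are independent and $\Delta$ is homogeneous. Comparing the terms of lowest degree therefore shows that $\Delta$ is a polynomial in $\lambda_{j+1},\dots,\lambda_n$.

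Taking $\xi=\xi_i$ with $i>j$, we see that $\Delta$ divides $D\xi_i$, so $D\xi_i$ has no linear term. But the coefficient of the monomial $z$ in $D\xi_i$ is the coefficient of $y$ in $\lambda_i$. So $y$ occurs in none of $\lambda_{j+1},\dots,\lambda_n$. This is absurd, since it occurs in $\Delta$.
\end{proof}

\subsection{Characteristic zero}

Here we need two known results.

\begin{theorem}[Shestakov--Umirbaev \cite{SU}]\label{thm:SU}
In characteristic zero, Nagata's automorphism does not belong to $\Tame(\K^3)$.
\end{theorem}

\begin{lemma}[{\cite[Lemma~5.1]{BFL}, as applied in \cite[\S8]{LP}}]\label{lem:average}
In characteristic zero, for $\nu\in\E$, every finite subgroup of $G_\nu$ is conjugate in $G_\nu$ to a subgroup of $L_\nu$.
\end{lemma}

Since $h_\Delta$ commutes with $\tau$, both $o$ and $h_\Delta o$ belong to $\Fix(\tau)$.

\begin{lemma}\label{lem:char0}
In characteristic zero, $o$ and $h_\Delta o$ lie in different connected components of $\Fix(\tau)$.
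\end{lemma}

\begin{proof}
The fixed locus of $\tau$ in affine $n$-space is the affine $3$-space $W$ with coordinates $x,y,z$. Every automorphism commuting with $\tau$ restricts to an automorphism of $W$. Let $\Gamma$ be the group of elements of $G$ that commute with $\tau$ and have tame restriction to $W$. By Theorem~\ref{thm:SU}, $h_\Delta\notin\Gamma$.

We first check that, for $\nu\in\E$, every $f\in G_\nu$ commuting with $\tau$ belongs to $\Gamma$. Write $f=f'f''$ with $f'\in M_\nu$ and $f''\in L_\nu$. Since $\tau\in L_\nu$ and this decomposition is unique, both factors commute with $\tau$. Their restrictions to $W$ are respectively triangular, up to reordering the variables, and linear. So $f\in\Gamma$.

The set $\Gamma\E$ is contained in $\Fix(\tau)$, and it is closed because it is a subcomplex. We claim that it is open in $\Fix(\tau)$. It is enough to show this at a point $\nu\in\E$. Choose a neighbourhood $U$ of $\nu$ in $\E$ with $G_\mu\subset G_\nu$ for all $\mu\in U$. Then $G_\nu U$ is a neighbourhood of $\nu$ in $\X$.

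Suppose that $\tau$ fixes $f\mu$, where $f\in G_\nu$ and $\mu\in U$. By Lemma~\ref{lem:average}, the involution $f^{-1}\tau f\in G_\mu$ is conjugate in $G_\mu$ to an element of $L_\mu$, and hence to a diagonal matrix $\tau'$. Changing $f$ within the coset $fG_\mu\subset G_\nu$, we may assume that $f^{-1}\tau f=\tau'$. Passing to $G_\nu/M_\nu=L_\nu$, we see that $\tau$ and $\tau'$ have the same number of entries $-1$ in each block of $L_\nu$. So $\tau'=\sigma\tau\sigma^{-1}$ for a permutation $\sigma\in L_\nu$. Now $f\sigma\in G_\nu$ commutes with $\tau$, and therefore lies in $\Gamma$. Thus $f\mu\in f\sigma\E\subset\Gamma\E$, which proves the claim.

It follows that the component of $o$ in $\Fix(\tau)$ is contained in $\Gamma\E$. Suppose that it contains $h_\Delta o$. Since $o$ is the only point of $\E$ in its $G$-orbit, we get $h_\Delta o=\gamma o$ for some $\gamma\in\Gamma$. Then $\gamma^{-1}h_\Delta\in G_o$ commutes with $\tau$, so it lies in $\Gamma$. This contradicts $h_\Delta\notin\Gamma$.
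\end{proof}

\section{Proofs of the main results}\label{sec:main}

A complex is \emph{$\F_\ell$-acyclic} if it has the homology of a point with coefficients in $\F_\ell$. We use the following classical theorem.

\begin{theorem}[{P.~A.~Smith, see \cite[VII.10.5]{Brown}}]\label{thm:Smith}
Let $\ell$ be a prime, and let $\phi$ be an automorphism of a finite-dimensional $\F_\ell$-acyclic simplicial complex, with $\phi^\ell=1$. Assume that $\phi$ fixes pointwise every simplex that it preserves. Then its fixed subcomplex is $\F_\ell$-acyclic, and in particular non-empty and connected.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:asph}]
Suppose that $\tX$ is $\F_\ell$-acyclic, and let $N$ be as in Proposition~\ref{pro:N}. By Section~\ref{sec:cover}, Theorem~\ref{thm:Smith} applies to every lift $\phi$ of an element of $G$ such that $\phi^\ell=1$.

In characteristic $\ell>0$, it gives a fixed point of $N$. The image of this point in $\X$ is fixed by $h_\Delta$, contrary to Lemma~\ref{lem:charp}.

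In characteristic zero, it shows that the fixed subcomplex of the involution $\tilde\tau$ is connected. This subcomplex contains $o$, and it contains $No$ because $N$ commutes with $\tilde\tau$. A path in it between these two points projects to a path in $\Fix(\tau)$ from $o$ to $h_\Delta o$, contrary to Lemma~\ref{lem:char0}.

So $\tX$ is not $\F_\ell$-acyclic. Being simply connected, it has non-zero homology in some degree $i\ge2$. By the Hurewicz theorem, $\X$ is not aspherical. The last assertion follows from the Cartan--Hadamard theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
Over any field, $(\X_2,d_\X)$ is a tree and $(\X_3,d_\X)$ has non-positive curvature \cite[\S6.2, Proposition~7.1]{LP}. In characteristic zero, $(\X_3,d_\X)$ is $\CAT(0)$ by the main theorem of \cite{LP}. For $n=4$, invariant compatible metrics of non-positive curvature are excluded by Proposition~\ref{pro:four}. For $n\ge5$, they are excluded by Theorem~\ref{thm:asph}.
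\end{proof}

\section{Appendix: on the hypotheses}

\begin{remark}
For every $n$ and every $\kappa>0$, the space $\X_n$ does carry an invariant compatible $\CAT(\kappa)$ metric, by a general construction of Berestovskii. Subdivide the triangulation of Section~\ref{sec:cover} barycentrically, which gives a flag complex, and make each simplex an all-right spherical simplex. The resulting length metric is invariant and defines the metric topology of the complex. It is complete and $\CAT(1)$ by \cite[I.7.13, II.5.18]{BH}, and it remains to rescale it. Thus the bound $0$ in Theorem~\ref{thm:main} is optimal.
\end{remark}

The relation \eqref{eq:N} uses two variables besides $x,y,z$, and we have found no substitute for it in dimension $4$. This leaves one case in which the invariance hypothesis of Theorem~\ref{thm:main} might matter.

\begin{question}
Is the universal cover of $\X_4$ contractible? If so, does $\X_4$ carry a compatible metric of non-positive curvature, necessarily not invariant?
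\end{question}

\end{document}
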